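\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\reg}{\mathrm{reg}}
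\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rank}
\numberwithin{equation}{section}
\title[Free rational curves on klt Fano varieties]{A short proof that klt Fano varieties contain free rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Zheng Xu's theorem that the smooth locus of a
klt Fano variety contains a free rational curve. It uses neither
logarithmic bend-and-break nor logarithmic deformation theory.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A nonconstant morphism $f$ from $\PP^1$ to a smooth variety $V$ is a
\emph{free rational curve} when $f^*T_V$ is spanned by its global
sections. We give a short proof of the following theorem of Xu
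\cite[Theorem~1.1]{Xu26}.

\begin{theorem}\label{thm:main}
If $X$ is a complex klt Fano variety of positive dimension, then there
is a free rational curve $f:\PP^1\to X_{\reg}$.
\end{theorem}

The problem goes back to Keel and McKernan, who solved it for surfaces
\cite{KM99}. Jovinelly, Lehmann and Riedl found free curves of possibly
positive genus in every dimension \cite{JLR25}, and very free rational
curves on terminal Fano threefolds \cite{JLR26}. Theorem~\ref{thm:main}
also follows from the work of Chen and Tseng on Campana rational
connectedness \cite[Part~2]{CT26b}. Both \cite{Xu26} and \cite{CT26b}
carry a curve down from a log resolution along a minimal model program
(MMP), and both rest on the jet method of Guo and Xie \cite{GX26}. Xu
uses that method through the logarithmic bend-and-break theorem of
\cite{CT26a}.

We follow the plan of \cite{Xu26}. The relative MMP, the induction on
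fibres of contracted divisors, and the root construction that gives a
tail normal degree $-1$ are all taken from there. The simplification
comes from the smoothing step. Xu attaches tails simultaneously at all
the points where a curve meets the exceptional divisor, and keeps these
points fixed. For this the curve must be logarithmically free. We attach
a \emph{single} tail to a free curve whose intersection number with the
divisor is minimal. Ordinary freeness is then enough, because the one
direction missing at the node is the tangent direction of the curve
itself (compare the combs of \cite{KMM92,GHS03}).

As a result the induction can be run on klt log Fano pairs, with no
logarithmic tangent bundles. We also avoid computing the different and
choosing root orders in advance. The first curve now requires only an
affine line in a cone, which we construct directly by the method of
\cite{GX26,CT26a,CT26b}. No result of these papers or of \cite{Xu26} is
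assumed. We do not recover the logarithmic statement
\cite[Theorem~3.1]{Xu26}, which Theorem~\ref{thm:main} no longer needs.

\subsection*{Outline of the proof}

Call a pair with coefficients $1-1/m_i$ \emph{good} if the orbifold that
it defines in codimension one contains a free rational curve. We show by
induction on dimension that every klt log Fano pair $(X,\Delta)$ with
such coefficients is good. Take a log resolution $Y_0\to X$ and an MMP
$Y_0\dashrightarrow\cdots\dashrightarrow Y_N$ over $X$ that contracts
every exceptional divisor. Let $\Delta_j$ be the strict transform of
$\Delta$ on $Y_j$, and $B_j$ the reduced exceptional divisor of
$Y_j\to X$. We prove in turn for $j=0,\dots,N$ that
\begin{equation}\label{eq:claim}
 \bigl(Y_j,\ \Delta_j+(1-\tfrac1m)B_j\bigr)
 \quad\text{is good for every }m\geq1 .
\end{equation}

For $j=0$, an affine line in the cone over $(X,\Delta)$ gives a rational
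curve that meets $B_0$ at most at $\infty$. A cyclic cover makes this
contact divisible by $m$. Flips do not affect \eqref{eq:claim}. If a
divisor $E$ is contracted, induction shows that $E$ is covered by
rational curves of some normal degree $-d<0$. On the $d$-th root stack
along $E$ they have normal degree $-1$. Attaching one of them to a free
curve and smoothing lowers the intersection number with the root divisor
by one. So a free curve with minimal intersection number misses $E$.
Finally, \eqref{eq:claim} for $j=N$ says that $(X,\Delta)$ is good.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\CC$, and the terminology for pairs is that of
\cite{KM98}. An open subset is \emph{big} if its complement has
codimension at least two. A \emph{stack} is an irreducible separated
Deligne--Mumford stack of finite type with quasi-projective coarse space.
Its singularities are those of its \'etale charts. Everything in this
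section is standard.

\subsection{Singularities and the minimal model program}

\begin{proposition}\label{prop:sing}
(\cite[Proposition~5.20, Theorem~5.50 and Proposition~5.51]{KM98})

\noindent (1) Let $\nu:T\to Y$ be a finite surjection of normal
varieties with $K_T+\Gamma_T=\nu^*(K_Y+\Gamma)$. If one of the two pairs
is klt, or plt, then so is the other.

\noindent (2) A dlt pair $(Y,\Gamma)$ with $\lfloor\Gamma\rfloor$
irreducible is plt.

\noindent (3) If $(T,S)$ is plt and $S$ is a reduced Cartier divisor,
then $S$ is normal and klt, and $K_S=(K_T+S)|_S$.
\end{proposition}

\begin{proposition}\label{prop:mmp} (\cite{BCHM10})
Let $(X,\Delta)$ be a projective klt pair and $Y_0\to X$ a projective
log resolution. With $\Delta_j$ and $B_j$ as in the introduction, there
is a $(K_{Y_0}+\Delta_0+B_0)$-MMP
$Y_0\dashrightarrow\cdots\dashrightarrow Y_N$ over $X$ such that every
$(Y_j,\Delta_j+B_j)$ is $\QQ$-factorial and dlt, and $B_N=0$.
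\end{proposition}
\begin{proof}
Over $X$, the divisor $K_{Y_0}+\Delta_0+B_0$ is $\QQ$-linearly
equivalent to an effective divisor $A$ with support $B_0$. For small
rational $\varepsilon>0$ the pair $(Y_0,\Delta_0+B_0-\varepsilon A)$ is
klt, with log canonical class $(1-\varepsilon)A$ over $X$. As $Y_0\to X$
is birational, this pair has a terminating MMP over $X$
\cite[Corollary~1.4.2]{BCHM10}. It is also a
$(K_{Y_0}+\Delta_0+B_0)$-MMP, so the pairs remain $\QQ$-factorial and
dlt \cite[3.36, 3.37 and 3.44]{KM98}. The transform of $A$ on $Y_N$ is
effective, exceptional and nef over $X$. It vanishes by the negativity
lemma \cite[Lemma~3.39]{KM98}.
\end{proof}

\subsection{Deformations of rational curves}

A \emph{rational curve} on a smooth stack $\cV$ is a morphism
$f:\PP^1\to\cV$ that remains nonconstant on the coarse space. It is
\emph{free} if $f^*T_{\cV}$ is globally generated. Since bundles on
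$\PP^1$ split, this holds as soon as the global sections span one fibre,
and it is equivalent to $H^1(f^*T_{\cV}(-1))=0$.

\begin{proposition}\label{prop:hom} (\cite{Ols06})
Let $\cC\to S$ be a flat projective family of nodal curves over a
variety, and let $\cV$ be a smooth stack. Then
$\Hom_S(\cC,\cV\times S)$ is Deligne--Mumford and locally of finite type
over $S$. At a map $u:\cC_s\to\cV$ with $H^1(u^*T_{\cV})=0$ it is smooth
over $S$, with relative tangent space $H^0(u^*T_{\cV})$.
\end{proposition}

\begin{lemma}\label{lem:free} (cf.\ \cite[II.3]{Kol96})
Let $\cV$ be a smooth stack.

\noindent (1) The free deformations of a free curve cover a dense open
subset of $\cV$. A general one misses a given closed subset of
codimension at least two, and is transverse to a given smooth divisor.

\noindent (2) A rational curve through a very general point of $\cV$ is
free.
\end{lemma}
\begin{proof}
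(1) By Proposition~\ref{prop:hom}, the curve belongs to a family of free
curves $\PP^1\times H\to\cV$, where $H$ is a smooth variety and the map
is smooth. Its image is open. The preimage of a subset of codimension at
least two cannot dominate $H$. The preimage of a smooth divisor is a
smooth divisor, so its general fibre over $H$ is finite and reduced.

(2) Let $\cV$ be defined over a countable algebraically closed field
$\kappa\subset\CC$, and suppose that $f(0)$ lies in no proper closed
subset defined over $\kappa$. Spread $f$ out to a family
$\PP^1\times H\to\cV$ over $\kappa$, so that $f$ corresponds to a point
of $H(\CC)$ that is generic over $\kappa$. Evaluation at $0$ is a
dominant map $H\to\cV$, hence is smooth at this point. Its differential
factors through $H^0(f^*T_{\cV})$, which therefore spans the fibre at
$0$.
\end{proof}

\subsection{Orbifolds and good pairs}

A \emph{standard pair} is a normal quasi-projective variety $X$ with a
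divisor $\Delta=\sum(1-1/m_i)D_i$, where the $D_i$ are distinct prime
divisors and the \emph{orders} $m_i$ are positive integers. An
\emph{orbifold} is a normal stack $\cX$ with trivial generic stabilizer.
Let $p:\cX\to X$ be its coarse space, and take as order of a prime
divisor of $X$ the ramification index of $p$ over it. This defines a
standard pair $(X,\Delta)$, the \emph{coarse pair} of $\cX$, and
$K_{\cX}=p^*(K_X+\Delta)$. By Proposition~\ref{prop:sing}(1), $\cX$ is
klt exactly when $(X,\Delta)$ is.

\begin{proposition}\label{prop:root}
(\cite[\S2]{Cad07}, \cite[Theorem~1]{GS17})
Let $(X,\Delta)$ be a standard pair with $X$ smooth and $\Supp\Delta$
SNC. Its root stack, obtained by taking an $m_i$-th root of each $D_i$,
is the unique smooth orbifold with coarse pair $(X,\Delta)$. A map from a
smooth connected curve to $X$, with image not in $\Supp\Delta$, lifts to
the root stack exactly when the pullback of each $D_i$ is divisible by
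$m_i$.
\end{proposition}

\begin{definition}
A smooth orbifold \emph{represents} a standard pair $(X,\Delta)$ if its
coarse pair is the restriction of $(X,\Delta)$ to a big open subset. The
pair is \emph{good} if it is represented by a smooth orbifold that
contains a free rational curve.
\end{definition}

\begin{lemma}\label{lem:good}
Let $(X,\Delta)$ be a good pair.

\noindent (1) Every smooth orbifold representing it contains a free
rational curve. Every standard pair isomorphic to it in codimension one
is good.

\noindent (2) It stays good if each $m_i$ is replaced by a divisor of
$m_i$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:root}, two representatives are isomorphic over
a big open subset. By Lemma~\ref{lem:free}(1), a free curve can be moved
into any big open subset. This gives (1). For (2), use the natural map
$q:\cV\to\cV'$ between the two root stacks over the SNC locus. If $f$ is
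a general free curve on $\cV$, then $f^*T_{\cV}\to(qf)^*T_{\cV'}$ is
generically an isomorphism, so $qf$ is free.
\end{proof}

\section{The statement for pairs and the first curve}\label{sec:first}

This section states the result to be proved by induction and establishes
\eqref{eq:claim} for $j=0$.

\subsection{The statement for pairs}

\begin{theorem}\label{thm:pairs}
Let $(X,\Delta)$ be a projective klt standard pair of dimension $n\geq1$
with $-(K_X+\Delta)$ ample. Then $(X,\Delta)$ is good.
\end{theorem}

\subsection{Affine lines}

The next lemma is a form of the jet construction of Guo and Xie
\cite[Propositions~2.4 and~3.2, Theorem~4.2]{GX26}. Its use for a smooth
family, and Step~3 below, are due to Chen and Tseng
(\cite[\S2]{CT26a}, \cite[Lemma~2.1]{CT26b}). We include a full proof.
Vector bundles are identified with their total spaces.

\begin{lemma}\label{lem:line}
Let $V$ be a vector bundle on a smooth connected projective curve $C$.
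Let $W\subset V$ be a locally closed subvariety, smooth over $C$, with a
section $s$ such that $\deg s^*T_{W/C}>0$. Then for all but finitely
many $c\in C$ there is a nonconstant morphism $\Aff^1\to W_c$ sending
$0$ to $s(c)$.
\end{lemma}
\begin{proof}
After a translation, $s$ is the zero section. Put $T=s^*T_{W/C}$,
$r=\rk T$ and $e=\deg T$, and let $\overline W$ be the closure of $W$ in
$V$. Choose positive integers $a$ and $\delta$ such that $V$ embeds in a
direct sum of line bundles of degree $a$, and the generic fibre of
$\overline W\to C$ is defined by equations of degree at most $\delta$.
Since the harmonic series diverges, we can fix $k$ with
\[
 \theta:=\frac{a\delta}{k}\ <\ \theta':=\frac{e}{rk}\sum_{q=1}^k\frac1q .
\]

\smallskip\noindent\textbf{Step~1.} We find a negative curve in the
space of $k$-jets. Let $J\subset V^{\oplus k}$ be the $C$-scheme of
polynomials $v_1t+\dots+v_kt^k$ that map $\Spec\CC[t]/(t^{k+1})$ into a
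fibre of $W$. Rescaling $t$ grades its coordinate algebra
$\cA=\bigoplus_\ell\cA_\ell$, with $v_q$ of weight $q$. Locally on $C$,
choose $r$ functions that vanish on $s$ and are \'etale coordinates on
the fibres of $W$ near $s$. Their Taylor coefficients freely generate
$\cA$, with $r$ generators of each weight $1,\dots,k$. Modulo products,
the generators of a given weight transform as a basis of $T^\vee$. So
the filtration of $\cA$ by the powers of $\cA_{>0}$ has associated
graded algebra $\Sym((T^\vee)^{\oplus k})$. Hence $\deg\cA_\ell$ is
$-e/r$ times the sum of the ordinary degrees of all monomials of weight
$\ell$.

The number $R(\ell)$ of these monomials is asymptotic to a positive
multiple of $\ell^{rk-1}$. A generator of weight $q$ occurs in them with
total exponent $\sum_{i\geq1}R(\ell-iq)\sim\ell R(\ell)/(qrk)$. Summing
over the generators gives $\deg\cA_\ell\sim-\theta'\ell R(\ell)$.

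The projective variety $P=\Proj_C\cA$ has dimension $rk$. Let $\xi$ be
the $\QQ$-Cartier class of $\OO_P(1)$, and $F$ the class of a fibre of
$P\to C$. For large divisible $\ell$, Riemann--Roch on $C$ gives
\[
 \chi\bigl(P,\ell(\xi+\theta F)\bigr)
 =\deg\cA_\ell+\bigl(\theta\ell+1-g(C)\bigr)R(\ell)
 \sim(\theta-\theta')\,\ell R(\ell).
\]
Thus $(\xi+\theta F)^{rk}<0$, and $\xi+\theta F$ is not nef. Take an
irreducible curve $\Gamma\subset P$ on which it is negative. As $\xi$ is
ample on the fibres, $\Gamma$ dominates $C$.

\smallskip\noindent\textbf{Step~2.} We show that the jets along $\Gamma$
are polynomial maps to $\overline W$. The variety $P$ is the coarse
space of the proper stack $[(J\setminus0)/\Gm]$. So a smooth connected
projective curve $C'$, finite over $\Gamma$, lifts to this stack. Write
$\rho:C'\to C$ for the projection and $M^{-1}$ for the pullback of
$\OO(1)$. Then $\deg M>\theta\deg\rho>0$. The lift consists of sections
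$v_q\in H^0(C',\rho^*V\otimes M^{-q})$ with no common zero, such that
\[
 \gamma:M\longrightarrow V,\qquad \gamma(t)=v_1t+\dots+v_kt^k,
\]
maps the $k$-th infinitesimal neighbourhood of the zero section into
$W$. If $v_q\neq0$, then $q\deg M\leq a\deg\rho$, and so
$q<a/\theta=k/\delta$. Substituting $\gamma$ into one of the chosen
equations of $\overline W$ therefore gives a polynomial in $t$ of degree
less than $k$. It is divisible by $t^{k+1}$, so it is zero. Hence
$\gamma(M)\subset\overline W$.

\smallskip\noindent\textbf{Step~3.} We show that almost every fibre of
$M$ maps into $W$. The closed set
$\gamma^{-1}(\overline W\setminus W)\subset M$ misses the zero section.
Suppose that it contains an irreducible curve dominating $C'$. On the
smooth projective model of that curve, the tautological section of the
pullback of $M$ is a rational section without zeros. This contradicts
$\deg M>0$. So the closed set lies over finitely many points of $C'$.
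Over any other point $c'$, the map $\gamma:M_{c'}\to W_{\rho(c')}$ is the
required affine line.
\end{proof}

\subsection{A free curve over a log resolution}

We apply Lemma~\ref{lem:line} to Demazure's cone \cite{Dem88}. Related
$\Gm$-bundles are used to impose tangency conditions in
\cite{LT26,CT26a,CT26b}, and the cover at infinity is as in
\cite{CT26a}.

\begin{proposition}\label{prop:first}
Let $(X,\Delta)$ be as in Theorem~\ref{thm:pairs}, and let $Y_0\to X$ be
a projective log resolution. Then $(Y_0,\Delta_0+(1-1/m)B_0)$ is good for
every $m\geq1$.
\end{proposition}
\begin{proof}
Let $U\subset X$ be a big open subset on which $X$ and $\Supp\Delta$ are
smooth, and over which $Y_0\to X$ is an isomorphism. Let $p:\cU\to U$ be
the root stack of $(U,\Delta|_U)$. Put $L=-(K_X+\Delta)$ and
\[
 Z=\Spec\bigoplus_{\ell\geq0}H^0\bigl(X,\OO_X(\lfloor\ell L\rfloor)\bigr).
\]
Since $L$ is ample, this ring has finitely many homogeneous generators
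$z_\alpha$, of degrees $w_\alpha>0$, and the part of $Z\setminus\{0\}$
over $U$ is
$Z_U=\Spec_U\bigoplus_{\ell\in\ZZ}\OO_U(\lfloor\ell L\rfloor)$. This is
the coarse space of the $\Gm$-torsor over $\cU$ associated with the line
bundle $\OO_{\cU}(p^*L)$. The stabilizers of $\cU$ act faithfully on
this line bundle, because $L-\sum D_i/m_i$ is an integral divisor. So
$Z_U$ is the torsor itself, and in particular it is smooth.

A general complete intersection curve through a very general point of
$X$ lies in $U$. By Proposition~\ref{prop:root}, a suitably ramified
cover of its normalization gives a map $b:C\to\cU$. Put
$A=b^*\OO_{\cU}(p^*L)$. Since $p^*L=-K_{\cU}$, we have
$\deg b^*T_{\cU}=\deg A>0$.

Let $W\subset\bigoplus_\alpha A^{\otimes w_\alpha}$ be the twist of
$Z_U$ by $A$; a local trivialization of $A$ identifies each fibre of $W$
with $Z_U$. The pullbacks of the $z_\alpha$ form a section $s$ of $W$.
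As $W\to C\times\cU$ is a $\Gm$-torsor, $s^*T_{W/C}$ is an extension of
$b^*T_{\cU}$ by $\OO_C$, and so has positive degree. For all but
countably many $c\in C$, the point $b(c)$ is very general and
Lemma~\ref{lem:line} gives a nonconstant map $\Aff^1\to W_c\simeq Z_U$
through $s(c)$. Its composite $\Aff^1\to\cU\to U$ is still nonconstant,
since the fibre of $Z_U$ over $pb(c)$ is $\Gm$.

Extend this composite to $\PP^1\to Y_0$. The affine line misses $B_0$,
and its contact orders with each $D_i$ are divisible by $m_i$. Now
precompose with $t\mapsto t^{\mu}$, where $\mu=m\prod m_i$, so that all
contact orders at $\infty$ become divisible by $\mu$. The resulting curve
lifts to the root stack of $(Y_0,\Delta_0+(1-1/m)B_0)$. It passes through
a very general point, so it is free by Lemma~\ref{lem:free}(2).
\end{proof}

\section{Curves on a contracted divisor}\label{sec:tails}

This section uses the induction hypothesis to produce the tails. Let
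$(X,\Delta)$ be as in Theorem~\ref{thm:pairs}, and let
$\phi:Y=Y_j\to Y_{j+1}$ be a divisorial contraction in
Proposition~\ref{prop:mmp}. Its exceptional locus is a component $E$ of
$B_j$. Fix $m\geq1$ and put
\[
 \Theta=\Delta_j+(1-\tfrac1m)(B_j-E).
\]

\begin{lemma}\label{lem:tail}
Suppose that Theorem~\ref{thm:pairs} holds in dimensions less than $n$.
Then $(Y,\Theta)$ is represented by a smooth orbifold $\cV$ on which $E$
pulls back to a smooth irreducible divisor $\cE$, and there is a free
rational curve $h:\PP^1\to\cE$ with $\deg h^*\OO_{\cV}(\cE)<0$.
\end{lemma}
\begin{proof}
Lowering coefficients on a $\QQ$-factorial variety preserves the dlt
property, so $(Y,\Theta+E)$ is plt by Proposition~\ref{prop:sing}(2).
The contraction $\phi$ has relative Picard number one, and $B_j-E$ has
nonnegative degree on a contracted curve through a general point of $E$.
Hence $-(K_Y+\Theta+E)$ is $\phi$-ample. By the negativity lemma, so is
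$-E$.

We first make $E$ Cartier. Write $\Theta=\sum_{i\geq1}(1-1/n_i)G_i$, and
set $G_0=E$ and $n_0=1$. Choose $l>0$ such that every $(l/n_i)G_i$ is
Cartier. Take the $l$-th root stack along each of these Cartier
divisors, and let $p:\cY\to Y$ be the normalization of their fibre
product. If the $g_i$ are local equations of these divisors, a chart of
$\cY$ is the normalization of the cover
$\{x_i^l=g_i\text{ for all }i\}$. It is \'etale away from the $G_i$.
Since $g_i$ vanishes to order $l/n_i$ along $G_i$, it has ramification
index $n_i$ over $G_i$. Thus $\cY$ is an orbifold with coarse pair
$(Y,\Theta)$, and $p$ is an isomorphism over the generic point of $E$.
The prime divisor $\cD=p^*E$ is Cartier, with local equation $x_0$.

We have $K_{\cY}+\cD=p^*(K_Y+\Theta+E)$. Parts (1) and (3) of
Proposition~\ref{prop:sing}, applied on the charts, show that $\cD$ is a
klt orbifold and that $K_{\cD}$ is the pullback of $K_Y+\Theta+E$. Let
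$\cF$ be a connected component of a general fibre of $\cD\to\phi(E)$. By
Bertini's theorem on the charts, $\cF$ is a klt orbifold with
$K_{\cF}=K_{\cD}|_{\cF}$. We have $1\leq\dim\cF<n$, and the coarse space
of $\cF$ is finite over a fibre of $\phi$. So the coarse pair of $\cF$
satisfies the hypotheses of Theorem~\ref{thm:pairs}. By induction and
Lemma~\ref{lem:good}(1), there is a free curve $h:\PP^1\to\cF_{\reg}$.

Near a general point, $\phi(E)$ is smooth and $\cD\to\phi(E)$ is flat.
Hence $\cD$ is smooth along $\cF_{\reg}$, and $h^*T_{\cD}$ is an
extension of a trivial bundle by $h^*T_{\cF}$. So $h$ is free in
$\cE:=\cD_{\reg}$. As $\cD$ is Cartier, $\cY$ is smooth along $\cE$, and
we may take $\cV=\cY_{\reg}\setminus\Sing\cD$. Finally
$\deg h^*\OO_{\cV}(\cE)<0$, since $-E$ is $\phi$-ample.
\end{proof}

\section{Smoothing one tail and the end of the proof}\label{sec:end}

It remains to move a free curve off a contracted divisor, and to follow
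the MMP.

\subsection{Smoothing one tail}

The following replaces \cite[Propositions~5.1 and~5.2]{Xu26}.

\begin{proposition}\label{prop:tail}
Let $\cE$ be a smooth irreducible divisor on a smooth orbifold $\cV$, and
let $h:\PP^1\to\cE$ be a curve that is free in $\cE$, with
$\deg h^*\OO_{\cV}(\cE)=-d<0$. Let $\cV'$ be the $d$-th root stack of
$\cV$ along $\cE$. If $\cV'$ contains a free rational curve, then so does
$\cV\setminus\cE$.
\end{proposition}
\begin{proof}
Let $\cE'\subset\cV'$ be the root divisor, so that
$\cV'\setminus\cE'=\cV\setminus\cE$. Both $\cV'$ and $\cE'$ are smooth.
The map $\cE'\to\cE$ is the gerbe of $d$-th roots of
$\OO_{\cV}(\cE)|_{\cE}$, and is \'etale. Since
$\OO_{\PP^1}(-d)=\OO_{\PP^1}(-1)^{\otimes d}$, the curve $h$ lifts to a
free curve in $\cE'$ on which $\OO_{\cV'}(\cE')$ has degree $-1$. By
Lemma~\ref{lem:free}(1), such curves cover a dense open subset
$\Omega\subset\cE'$.

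Every free curve $f:C_0=\PP^1\to\cV'$ moves out of $\cE'$, so
$r=\deg f^*\OO_{\cV'}(\cE')$ is a nonnegative integer. Choose $f$ with
$r$ minimal. By Lemma~\ref{lem:free}(1) we may assume that $f$ is
transverse to $\cE'$ and misses $\cE'\setminus\Omega$. If $r=0$, then
$f$ misses $\cE'$ and we are done.

Suppose that $r>0$, and pick $x\in C_0$ with $f(x)\in\Omega$. Take a free
curve $h':C_1=\PP^1\to\cE'$ of normal degree $-1$ through $f(x)$. Gluing
$C_1$ to $C_0$ at $x$ gives a map $u:C=C_0\cup C_1\to\cV'$ from a curve
with one node (see \cite[Appendix~A]{AGV08} for gluing maps to stacks).
Write $T=T_{\cV'}$ and fix $z\in C_0\setminus\{x\}$. We claim that
\begin{equation}\label{eq:vanishing}
 H^1\bigl(C,u^*T(-z)\bigr)=0 .
\end{equation}
Consider the exact sequences
\begin{gather*}
 0\longrightarrow u^*T(-z)\longrightarrow f^*T(-z)\oplus h'^*T
  \longrightarrow T_{f(x)}\longrightarrow0,\\
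 0\longrightarrow h'^*T_{\cE'}\longrightarrow h'^*T
  \longrightarrow\OO_{\PP^1}(-1)\longrightarrow0 .
\end{gather*}
Freeness of $f$ gives $H^1(f^*T(-z))=0$. Freeness of $h'$ in $\cE'$
gives $H^1(h'^*T)=0$, and shows that the sections of $h'^*T$ span the
hyperplane $T_{\cE',f(x)}\subset T_{f(x)}$. Now take a vector field
$\partial$ on $C_0$ that vanishes at $z$ but not at $x$. Then
$df(\partial)$ is a section of $f^*T(-z)$. Its value at $x$ lies outside
that hyperplane, because $f$ is transverse to $\cE'$. So the global
sections of the middle term of the first sequence surject onto
$T_{f(x)}$, and \eqref{eq:vanishing} follows.

In particular $H^1(C,u^*T)=0$. The curve $C$ is the fibre over $0$ of the
blow-up of $C_0\times\Aff^1$ at $(x,0)$, and $z$ extends to a section of
this family. By Proposition~\ref{prop:hom}, $u$ deforms to a map
$g:\PP^1\to\cV'$ on a general fibre. Semicontinuity and
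\eqref{eq:vanishing} give $H^1(g^*T(-1))=0$. Degrees of line bundles are
constant in the family, so the coarse map of $g$ is nonconstant and
$\deg g^*\OO_{\cV'}(\cE')=r-1$. Thus $g$ is a free curve that contradicts
the minimality of $r$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Suppose that the theorem holds in all positive dimensions less than $n$;
for $n=1$ this assumes nothing. Take the MMP of
Proposition~\ref{prop:mmp}. We prove \eqref{eq:claim} by induction on
$j$. The case $j=0$ is Proposition~\ref{prop:first}. A flip is an
isomorphism in codimension one, so it preserves \eqref{eq:claim} by
Lemma~\ref{lem:good}(1).

Suppose that \eqref{eq:claim} holds for $j$ and that
$\phi:Y_j\to Y_{j+1}$ contracts a divisor $E$. Fix $m$. Take $\Theta$,
$\cV$, $\cE$ and $h$ as in Lemma~\ref{lem:tail}, and put
$d=-\deg h^*\OO_{\cV}(\cE)$. The $d$-th root stack $\cV'$ of $\cV$ along
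$\cE$ represents the pair $(Y_j,\Theta+(1-1/d)E)$, whose orders along
$B_j$ all divide $md$. By \eqref{eq:claim} for the integer $md$ and
Lemma~\ref{lem:good}, $\cV'$ contains a free curve. By
Proposition~\ref{prop:tail}, so does $\cV\setminus\cE$. Since $\phi$
identifies $Y_j\setminus E$ with a big open subset of $Y_{j+1}$, the
orbifold $\cV\setminus\cE$ represents
$(Y_{j+1},\Delta_{j+1}+(1-1/m)B_{j+1})$. As $m$ was arbitrary,
\eqref{eq:claim} holds for $j+1$.

At the end $B_N=0$, so $(Y_N,\Delta_N)$ is good and is isomorphic to
$(X,\Delta)$ in codimension one. Hence $(X,\Delta)$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:pairs} the pair $(X,0)$ is good. It is represented by
the smooth variety $X_{\reg}$, which therefore contains a free rational
curve by Lemma~\ref{lem:good}(1).
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[AGV08]{AGV08}
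D.~Abramovich, T.~Graber and A.~Vistoli, \emph{Gromov--Witten theory of
Deligne--Mumford stacks}, Amer. J. Math. \textbf{130} (2008), 1337--1398.

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of
minimal models for varieties of log general type}, J. Amer. Math. Soc.
\textbf{23} (2010), 405--468.

\bibitem[Cad07]{Cad07}
C.~Cadman, \emph{Using stacks to impose tangency conditions on curves},
Amer. J. Math. \textbf{129} (2007), 405--427.

\bibitem[CT26a]{CT26a}
J.-C. Chen and H.-H. Tseng, \emph{On rational curves relative to a
divisor}, arXiv:2611.05809, 2026.

\bibitem[CT26b]{CT26b}
J.-C. Chen and H.-H. Tseng, \emph{Klt weak log Fano orbifolds are Campana
rationally connected} (listed as \emph{Rational curves on Campana
orbifolds}), arXiv:2611.15191, 2026.

\bibitem[Dem88]{Dem88}
M.~Demazure, \emph{Anneaux gradu\'es normaux}, Introduction \`a la
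th\'eorie des singularit\'es II, Travaux en Cours 37, Hermann, Paris,
1988, 35--68.

\bibitem[GHS03]{GHS03}
T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected
varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[GS17]{GS17}
A.~Geraschenko and M.~Satriano, \emph{A ``bottom up'' characterization of
smooth Deligne--Mumford stacks}, Int. Math. Res. Not. (2017), no.~21,
6469--6483.

\bibitem[GX26]{GX26}
B.~Guo and S.-Y. Xie, \emph{Constructing rational curves via jets on
projective varieties with non-nef canonical bundle}, with an appendix by
B.~Dong, G.~Gao, Z.~Sun and B.~Wu, arXiv:2609.28465, 2026.

\bibitem[JLR25]{JLR25}
E.~Jovinelly, B.~Lehmann and E.~Riedl, \emph{Free curves and fundamental
groups}, arXiv:2510.27031, 2025.

\bibitem[JLR26]{JLR26}
E.~Jovinelly, B.~Lehmann and E.~Riedl, \emph{Finding large families of
rational curves through Bend-and-Break}, arXiv:2608.27696, 2026.

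\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Tracts in Mathematics 134, Cambridge University
Press, 1998.

\bibitem[KM99]{KM99}
S.~Keel and J.~McKernan, \emph{Rational curves on quasi-projective
surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999), no.~669.

\bibitem[KMM92]{KMM92}
J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rationally connected
varieties}, J. Algebraic Geom. \textbf{1} (1992), 429--448.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math.
Grenzgeb. (3) 32, Springer, Berlin, 1996.

\bibitem[LT26]{LT26}
B.~Lehmann and S.~Tanimoto, \emph{Fano orbifolds admit free Campana
curves}, arXiv:2609.37513, 2026.

\bibitem[Ols06]{Ols06}
M.~C. Olsson, \emph{Hom-stacks and restriction of scalars}, Duke Math. J.
\textbf{134} (2006), 139--164.

\bibitem[Xu26]{Xu26}
Z.~Xu, \emph{Free rational curves on singular Fano varieties},
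arXiv:2611.30137, 2026.

\end{thebibliography}
\end{document}
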